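\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathbf d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fz}{\mathfrak z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
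\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Logarithmic foliations and commuting schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Logarithmic forms - Singular foliations - Moduli spaces - Commuting schemes.}
\subjclass{14D20, 37F75, 14B10, 32S65.}

\begin{document}

\begin{abstract}
We describe the moduli scheme of codimension $q$ foliations on $\PP^n$, $1\le q\le n-2$, near every totally decomposable logarithmic form with simple normal crossing poles. The degrees and the residues are arbitrary. If the residues are pairwise distinct, the germ is the product of a smooth germ and the commuting scheme of an explicit Lie algebra. In general it is, up to nilpotents, a finite union of such products. We deduce the Zariski tangent space at all these points and a necessary and sufficient condition for smoothness. The description of the germ holds on any projective manifold with $H_1(X,\ZZ)=0$, for polar divisors with ample components.
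\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

The subject of this article is the local geometry of the moduli scheme of singular projective foliations at the points given by logarithmic forms. The classical stability theorems describe this scheme near a general logarithmic form. We study it near an arbitrary one with normal crossing poles, where it can be singular, reducible or non-reduced.

Fix $1\le q\le n-2$, $m\ge q+1$ and degrees $\dd=(d_1,\dots,d_m)$ with sum $d$. Let $F_1,\dots,F_m$ be homogeneous polynomials of these degrees that define smooth hypersurfaces of $\PP^n$ with normal crossings. Let $V$ be a $q$-dimensional subspace of $\{\theta\in\CC^m:\sum d_i\theta_i=0\}$, with basis $\theta^1,\dots,\theta^q$. The associated logarithmic form of type $\dd$ is
\begin{equation}\label{logform}
\omega=F_1\cdots F_m\ \Big(\sum_i\theta^1_i\frac{dF_i}{F_i}\Big)\wedge\dots\wedge\Big(\sum_i\theta^q_i\frac{dF_i}{F_i}\Big).
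\end{equation}
Its \emph{residues} are the elements $r_i\in V^*$ given by $r_i(\theta)=\theta_i$. We always assume $r_i\ne0$ for all $i$. This says exactly that $\omega$ has no zeros in codimension one, so that it is a point of the moduli scheme $\F_q(d,\PP^n)\subset\PP H^0(\PP^n,\Omega^q_{\PP^n}(d))$. The closure of the set of these points is the logarithmic variety $\LL_q(\dd,n)$.

Let us review the earlier work. Calvo-Andrade \cite{CA} proved that $\LL_1(\dd,n)$ is an irreducible component, and he also treated ambient manifolds with $H^1(X,\CC)=0$. Cukierman, Gargiulo Acea and Massri \cite{CGM} showed that this component is generically reduced; see \cite{MP} for positive characteristic. Cukierman, Pereira and Vainsencher \cite{CPV} obtained generically reduced components for $m=q+1$. Cerveau and Lins Neto \cite{CL} showed that $\LL_q(\dd,n)$ is an irreducible component, as a set, for all $q\le n-2$. Our starting point is the theorem of Gargiulo Acea \cite[Theorem 3.1]{GA}. He takes $q=2$, $m>3$ and a \emph{2-balanced} vector $\dd$, meaning that $2(d_i+d_j)<d$ for $i\neq j$. He computes the tangent space on an explicit open set $\mathcal U_2(\dd)$ of parameters, and concludes that $\LL_2(\dd,n)$ is a generically reduced component. In a related direction, deformations of foliations given by group actions are compared with deformations of Lie subalgebras in \cite{CP,Ve}. Their pull-backs from weighted projective spaces are studied, in codimension one, in \cite{GMQV}.

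To state our results we need some terminology. For a non-empty set $b$ of indices with a common residue $r_b$, the set of \emph{roots} at $b$ is
\begin{equation}\label{roots}
R_b=\{\alpha\in V\cap\ZZ^m:\ \alpha_i=-1\text{ for }i\in b,\ \ \alpha_j\ge0\text{ for }j\notin b\}.
\end{equation}
We call $\omega$ \emph{resonant} if it has a root. A partition $\pi$ of $\{1,\dots,m\}$ is \emph{admissible} if the residues are constant on each block. The finest one, into singletons, is denoted by $\iota$ and the coarsest by $\sigma$. To each admissible $\pi$ we attach the following Lie algebra of vector fields on the affine space $V^*$:
\begin{equation}\label{liealg}
\fh_\pi=V^*\oplus\bigoplus_{b\in\pi}\bigoplus_{\alpha\in R_b}\CC\,e^{\alpha}r_b .
\end{equation}
Here the elements of $V^*$ are constant fields and $\alpha$ is a linear function on $V^*$. The \emph{commuting scheme} $C_k(\fh)\subset\fh^k$ is defined by the equations $[u_i,u_j]=0$.

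The article is arranged in two further sections. Section \ref{defs} constructs a family of deformations of $\omega$ for each admissible partition. Section \ref{results} proves that there are no others, in the following sense.

\begin{introtheorem}\label{A}
\textit{Let $\M$ be the formal germ of $\F_q(d,\PP^n)$ at any form \eqref{logform}. If the residues are pairwise distinct, then $\M$ is isomorphic as a scheme to the formal germ at the origin of}
\[
\mathbb A^{N}\times C_{m-q-1}(\fh_\iota)
\]
\textit{for some $N$. For arbitrary residues, $\M$ is up to nilpotents the union of closed subgerms isomorphic to those of $\mathbb A^{N_\pi}\times C_{|\pi|-q-1}(\fh_\pi)$, where $\pi$ runs over the admissible partitions.}
\end{introtheorem}

\begin{introtheorem}\label{B}
\textit{Let $\omega$ be any form \eqref{logform}. Set $k=m-q-1$ and $d_b=\sum_{i\in b}d_i$.}
\begin{enumerate}[a)]
\item \textit{The Zariski tangent space of $\F_q(d,\PP^n)$ at $\omega$ has dimension}
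\[
qk+\sum_{b\in\sigma}\Big(\tbinom{n+d_b}{n}-1+(k-|b|)\,|R_b|\Big).
\]
\item \textit{The scheme is smooth at $\omega$ if and only if the residues are pairwise distinct and, in addition, $\omega$ is not resonant or $m\le q+2$.}
\item \textit{If $\omega$ is not resonant, the scheme is reduced at $\omega$ and its germ is a union of smooth germs.}
\end{enumerate}
\end{introtheorem}

We prove Theorem \ref{A} on any projective manifold with $H_1(X,\ZZ)=0$ (Theorem \ref{main}). The theorem of \cite{GA} is a special case, because its hypotheses exclude both repeated residues and roots (Remark \ref{generic}). If the balanced hypothesis is dropped, a point of $\mathcal U_2(\dd)$ can lie on a second component (Example \ref{ex1}). The schemes of commuting $q\times q$ matrices all occur as local models (Example \ref{ex2}).

The proof is divided into Steps 1 to 7. Its main ingredient is Proposition \ref{cohomology}, which computes a leafwise cohomology for all values of the residues.

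One question is left open. When $\omega$ is resonant and also has repeated residues, we determine the reduced germ and the tangent space, but we do not give equations for the nilpotent structure. Example \ref{ex3} shows that the words ``up to nilpotents'' cannot be removed from Theorem \ref{A}.

\section{Definitions and constructions.}\label{defs}

Throughout, $X$ is a connected complex projective manifold of dimension $n$ with $H_1(X,\ZZ)=0$, and $1\le q\le n-2$. We fix a normal crossing divisor $D=D_1+\dots+D_m$ whose components are smooth and ample. Since $n\ge3$, each $D_{ij}=D_i\cap D_j$ is non-empty and irreducible. For a set of indices $b$ we write $D_b=\sum_{i\in b}D_i$.

\subsection{Foliations and logarithmic forms.}
We regard sections of $\Omega^q_X(D)$ as rational forms. The moduli scheme $\F_q(X,D)\subset\PP H^0(X,\Omega^q_X(D))$ consists of the sections without zeros in codimension one that satisfy
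\begin{equation}\label{moduli}
i_v\omega\wedge\omega=0,\qquad i_v\omega\wedge d\omega=0
\end{equation}
for all local $(q-1)$-vector fields $v$; see \cite{dM}. These equations can be tested on any small open set where the form is regular and non-zero. There, also with coefficients in an Artin ring, the first one says that the form is a product of $q$ one-forms. The second then says that their differentials vanish on their common kernel. In particular, multiplication by $F_1\cdots F_m$ identifies $\F_q(\PP^n,D)$ with $\F_q(d,\PP^n)$.

Our hypothesis on $X$ gives $H^1(\OO_X)=H^0(\Omega^1_X)=0$ and the injectivity of $c_1:\operatorname{Pic}X\to H^2(X,\CC)$. Taking residues, we get
\[
W:=H^0(X,\Omega^1_X(\log D))=\Big\{\theta\in\CC^m:\sum\theta_i\,c_1(D_i)=0\Big\}.
\]
This space is spanned by integer vectors. We choose a homomorphism $\alpha\mapsto F^\alpha$ from $W\cap\ZZ^m$ to $\CC(X)^*$ such that $F^\alpha$ has divisor $\sum\alpha_iD_i$. Then $\alpha=dF^\alpha/F^\alpha$, and all forms in $W$ are closed. Since $\sum\theta_i\deg D_i=0$, no non-zero element of $W$ has all its entries real and non-negative.

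Fix a $q$-dimensional subspace $V\subset W$ whose residues $r_i\in V^*$ are all non-zero. For dual bases $\theta^\nu$ of $V$ and $e_\nu$ of $V^*$, put
\[
\Theta=\sum_\nu\theta^\nu e_\nu,\qquad\omega=\theta^1\wedge\dots\wedge\theta^q .
\]
Let $Z$ be the locus where $\Theta:T_X(-\log D)\to V^*\otimes\OO_X$ is not surjective. Set $X^\circ=X\setminus Z$ and let $\T$ be the kernel of $\Theta$, a vector bundle on $X^\circ$.

\begin{lemma}\label{degeneracy}
We have $\dim Z\le q-1\le n-3$ and $\dim(Z\cap D)\le q-2\le n-4$.
\end{lemma}

\begin{proof}
Let $0\ne\theta\in V$ and choose $i$ with $\theta_i\ne0$. As a section of $\Omega^1_X(\log D)$, $\theta$ has no zero on the ample divisor $D_i$, so its zero set is finite. Now $Z$ is the union of these sets over $\PP(V)$, and only $\PP(\ker r_i)$ contributes to $Z\cap D_i$.
\end{proof}

Near a point of $X^\circ$ that lies only on $D_i$, take a basis with $e_1=r_i$. Then $\theta^1=dx/x$ and $\theta^\nu=dz_\nu$ for $\nu\ge2$, where $x,z_2,\dots,z_q$ are part of a coordinate system. Thus $\omega$ is a point of $\F_q(X,D)$. We write $\M$ for the formal germ at this point and $T\M$ for its Zariski tangent space.

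\begin{definition}
Suppose $r_j=\mu r_i$ with $i\ne j$, and take $e_1=r_i$. At a general point of $D_{ij}$ there are coordinates $x,y,z_2,\dots,z_q,w_1,\dots,w_{n-q-1}$ with
\[
D=\{xy=0\},\qquad\theta^1=\frac{dx}x+\mu\frac{dy}y,\qquad\theta^\nu=dz_\nu\quad(\nu\ge2).
\]
A polydisc $\Delta\subset X^\circ$ in these coordinates is called \emph{standard}. On it $\T$ has the basis $v=\mu x\partial_x-y\partial_y$, $\partial_{w_1},\dots,\partial_{w_{n-q-1}}$.
\end{definition}

\subsection{Roots and transverse symmetries.}
Roots, admissible partitions and $\fh_\pi$ are defined as in \eqref{roots} and \eqref{liealg}. There are finitely many roots, because $\sum\alpha_i\deg D_i=0$. They are analogues of the Demazure roots of a toric variety; see \cite{Cox}.

Fix an admissible partition $\pi$. Let $W_\pi\supset V$ be the space of $\theta\in W$ that are constant on each block. We view it as a subspace of $\CC^\pi$ and put $k_\pi=\dim W_\pi/V$. On $\PP^n$ we have $k_\pi=|\pi|-q-1$.

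Let $(y_b)_{b\in\pi}$ be coordinates on $\CC^\pi$, and identify a vector $a$ with the field $\sum a_by_b\partial_{y_b}$. Using the standard bilinear form, set
\[
\fr=W_\pi^\perp\ \subset\ \fa=V^\perp=\Big\{a:\sum a_br_b=0\Big\}.
\]
Let $\fz$ be the span of the fields $y^\alpha y_b\partial_{y_b}$ with $b\in\pi$ and $\alpha\in R_b\cup\{0\}$.

\begin{lemma}
The spaces $\fz$ and $\fh_\pi$ are Lie algebras. The map $y^\alpha y_b\partial_{y_b}\mapsto e^\alpha r_b$ is a split surjection of Lie algebras $\fz\to\fh_\pi$, with central kernel $\fa$.
\end{lemma}

\begin{proof}
The generators of $\fz$ are all the monomial polynomial vector fields whose weight lies in $V$, since a non-zero such weight has a negative entry. Hence $\fz$ is a Lie algebra, and $\fa$ is central. The residues span $V^*$, so the map is onto, and its kernel is $\fa$. It preserves brackets, because
\[
[e^\alpha r_b,e^{\alpha'}r_{b'}]=e^{\alpha+\alpha'}(\alpha'_b\,r_{b'}-\alpha_{b'}\,r_b)
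\]
and the same formula holds in $\fz$.

The weight zero part $P$ of $[\fz,\fz]$ is spanned by brackets of fields with opposite roots. Such a bracket has the form $[y_{b'}\partial_{y_b},y_b\partial_{y_{b'}}]=y_{b'}\partial_{y_{b'}}-y_b\partial_{y_b}$, and its vector of coefficients is itself a root. So $P$ is spanned by real vectors of $V$, and $\fa\cap P\subset P^\perp\cap P=0$. Any linear complement of $\fa$ that contains $[\fz,\fz]$ gives a splitting.
\end{proof}

We fix a splitting $\fz=\fa\oplus\fh_\pi$. An element $u\in(W_\pi/V)\otimes\fh_\pi$ is a linear map $\fa\to\fh_\pi$ that vanishes on $\fr$. Define $[u,u]\in\ext^2(W_\pi/V)\otimes\fh_\pi$ by $(a,a')\mapsto[u(a),u(a')]$. The scheme $\{[u,u]=0\}$ is $C_{k_\pi}(\fh_\pi)$.

\subsection{The leafwise complex.}
Consider the sheaf
\[
\N_\pi=\sum_{b\in\pi}\OO_X(D_b)\,r_b\ \subset\ V^*\otimes\OO_X(D).
\]
For a section $g=(g_b)$ of $\bigoplus\OO_X(D_b)$ we write $\bar g=\sum g_br_b$. If $\bar g=0$, then no $g_b$ has a pole, since $r_b\neq 0$. We obtain exact sequences
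\begin{gather}
0\to\fa\otimes\OO_X\to\bigoplus_b\OO_X(D_b)\to\N_\pi\to0,\label{res1}\\
0\to V^*\otimes\OO_X\to\N_\pi\to\bigoplus_b\OO_{D_b}(D_b)\to0.\label{res2}
\end{gather}
By \eqref{res1}, $\N_\pi$ has projective dimension at most one, so its sections extend across closed sets of codimension at least three. By \eqref{res2} and Lemma \ref{degeneracy}, it has depth at least three along $Z$.

The substitution $e^\alpha\mapsto F^\alpha$ embeds $\fh_\pi$ in $H^0(\N_\pi)$. Indeed, at a general point $\Theta=dz$ for a submersion $z$ to $V^*$, and $F^\alpha$ is a constant times $e^{\alpha(z)}$. Since $H^1(\OO_X)=0$, we can choose a subspace $\Gamma_\pi\subset\bigoplus H^0(\OO_X(D_b))$ that maps isomorphically onto a complement of $\fh_\pi$ in $H^0(\N_\pi)$. Its dimension is
\begin{equation}\label{Npi}
N_\pi=\sum_{b\in\pi}\big(h^0(\OO_X(D_b))-1-|R_b|\big).
\end{equation}

Put $\Omega^p_\T=\ext^p\T^*$. Logarithmic vector fields preserve $\N_\pi$, so the exterior derivative induces a differential $d_\T$ on
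\[
E^p_\pi=H^0(X^\circ,\Omega^p_\T\otimes\N_\pi).
\]
This is a version of the deformation complex of Heitsch \cite{He}. Restriction of forms to $\T$ maps $\ext^p(W/V)\otimes\fh_\pi$ to the cocycles of $E^p_\pi$.

Call $\beta\in H^0(\Omega^q_X(D))$ a \emph{Pl\"ucker direction} if $\omega+\eps\beta$ satisfies the first equation in \eqref{moduli} modulo $\eps^2$. Then $\omega+\eps\beta=\bigwedge_\nu(\theta^\nu+\eps\psi^\nu)$ for rational one-forms $\psi^\nu$. Let $\phi_\beta$ be the restriction of $\psi=\sum\psi^\nu e_\nu$ to $\T$. It depends only on $\beta$, because for $Y\in\T$
\begin{equation}\label{contraction}
i_Y\beta=\sum_\nu(-1)^{\nu-1}\psi^\nu(Y)\ \theta^1\wedge\dots\wedge\widehat{\theta^\nu}\wedge\dots\wedge\theta^q .
\end{equation}
In particular, for any vector field $\chi$,
\begin{equation}\label{kernel}
i_Y\beta+i_\chi\omega=0\quad\Longrightarrow\quad\phi_\beta(Y)=-\Theta(\chi).
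\end{equation}
If $\phi_\beta=0$, then $\beta$ is a multiple of $\omega$ by a rational function without poles, so $\beta\in\CC\omega$. We shall identify a tangent vector $\beta\in T\M$ with $\phi_\beta$.

\subsection{The parametrization and its derivative.}
Let $a_1,\dots,a_s$ be a basis of $\fa$. For $u\in(W_\pi/V)\otimes\fh_\pi$ define a polynomial $q$-form on $\CC^\pi$ by
\[
\Omega_u=i_{a_1-u(a_1)}\cdots i_{a_s-u(a_s)}\ \ext_b\,dy_b .
\]
Put $\vartheta=\sum r_b\,dy_b/y_b=\sum\vartheta^\nu e_\nu$. We scale the volume form so that $\Omega_0=(\prod y_b)\,\vartheta^1\wedge\dots\wedge\vartheta^q$.

On a small ball in $X$ we can choose equations $f_i$ of the $D_i$ with $\prod f_i^{\alpha_i}=F^\alpha$ for all $\alpha\in W\cap\ZZ^m$. This is possible because the group of holomorphic units is divisible. Set $f_b=\prod_{i\in b}f_i$. For $g\in\Gamma_\pi$ define
\[
\Phi_g=\big((1+g_b)f_b\big)_{b\in\pi},\qquad\omega(u,g)=\frac{\Phi_g^*\,\Omega_u}{f_1\cdots f_m}.
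\]
Another choice of the $f_i$ multiplies $\Phi_g$ by a holomorphic map to the group $\{t\in(\CC^*)^\pi:t^\alpha=1\text{ for all }\alpha\in W_\pi\cap\ZZ^\pi\}$. This group fixes $\fz$ and multiplies $\Omega_u$ by $\prod t_b$. Its Lie algebra $\fr$ lies in the kernel of $\Omega_u$. Hence $\omega(u,g)$ is a well defined global section of $\Omega^q_X(D)$. It is polynomial in $(u,g)$, and $\omega(0,0)=\omega$. On $\PP^n$ it is a pull-back under a rational map to the weighted projective space with weights $(d_b)_{b\in\pi}$.

In what follows $(A,\fm)$ is a local Artin $\CC$-algebra with residue field $\CC$, and $\eps\in\fm$ is a non-zero element with $\eps\fm=0$.

\begin{lemma}[Perturbation equation]\label{perturbation}
Let $(u,g)$ have coefficients in $\fm$, and assume $[u,u]=\eps c$ with $c\in\ext^2(W_\pi/V)\otimes\fh_\pi$. Then $\omega(u,g)$ satisfies the first equation in \eqref{moduli}. The form $\omega(u,g)+\eps\beta$ is an $A$-point of $\M$ if and only if $\beta$ is a Pl\"ucker direction and $d_\T\phi_\beta=c$.
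\end{lemma}

\begin{proof}
On the torus $(\CC^*)^\pi$ we have $\Omega_u=(\prod y_b)\bigwedge_\nu\vartheta_u^\nu$, where $\vartheta_u\equiv\vartheta$ modulo $\fm$ and the kernel of $\vartheta_u$ is spanned by the fields $a-u(a)$. Since $\fa$ is central,
\[
d\vartheta_u\big(a-u(a),a'-u(a')\big)=-\vartheta_u([u(a),u(a')])=-\eps\,\vartheta(c(a,a')).
\]
Work on a ball in $X^\circ\setminus D$ and put $\Theta'=\Phi_g^*\vartheta_u$. Then $\omega(u,g)=\prod(1+g_b)\bigwedge_\nu\Theta'^\nu$ is decomposable, and $d\Theta'=-\eps c$ on $\ker\Theta'$.

As $\eps\fm=0$, the form $\omega(u,g)+\eps\beta$ is decomposable exactly when $\beta$ is a Pl\"ucker direction. In that case its kernel is that of $\Theta'+\eps\psi$. This kernel agrees with $\ker\Theta'$ modulo $\eps$, and $d\Theta'\equiv0$ modulo $\fm$. So the restriction of $d(\Theta'+\eps\psi)$ to it is $\eps(d_\T\phi_\beta-c)$.
\end{proof}

\begin{definition}
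Let $\mathcal P_\pi$ be the formal germ of $C_{k_\pi}(\fh_\pi)\times\Gamma_\pi$ at the origin. By Lemma \ref{perturbation} with $c=0$ and $\beta=0$, the forms $\omega(u,g)$ define a morphism
\[
\rho_\pi:\mathcal P_\pi\longrightarrow\M .
\]
\end{definition}

The tangent space of $\mathcal P_\pi$ is $((W_\pi/V)\otimes\fh_\pi)\oplus\Gamma_\pi$. To first order, $\vartheta_{\eps u}(a)=\eps\vartheta(u(a))$ and $\Phi_{\eps g}^*\vartheta=\Theta+\eps\,d\bar g$. Therefore
\begin{equation}\label{derivative}
d\rho_\pi(u,g)=u+d_\T\bar g .
\end{equation}

\section{The moduli scheme near a logarithmic form.}\label{results}

\subsection{Main results.}
The following statement contains Theorem \ref{A}.

\begin{theorem}\label{main}
Let $X$, $D$ and $V$ be as in Section \ref{defs}.
\begin{enumerate}[a)]
\item For each admissible $\pi$, the morphism $\rho_\pi$ is an isomorphism onto a closed subgerm $\M_\pi\subset\M$.
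\item If the residues are pairwise distinct, then $\M=\M_\iota$ as formal schemes.
\item In all cases $T\M=\sum_\pi T\M_\pi$.
\item In all cases the intersection of the ideals of the $\M_\pi$ is nilpotent.
\end{enumerate}
\end{theorem}

All four parts depend on the next computation.

\begin{proposition}\label{cohomology}
For each admissible $\pi$, the natural map
\[
\ext^p(W/V)\otimes\fh_\pi\longrightarrow H^p(E_\pi^\bullet)
\]
is bijective for $p=0,1$ and injective for $p=2$.
\end{proposition}

\subsection{Proof of Proposition \ref{cohomology}. Steps 1 and 2.}
Call a morphism of complexes \emph{good} if its cone is exact in degrees $\le1$. Equivalently, it is bijective on $H^p$ for $p\le1$ and injective on $H^2$. Compositions of good morphisms are good.

For $\theta\in V$ put $d_\theta=d-\theta\wedge$. If $\mathcal E$ is $\N_\pi$, or $\OO_X(G)$ with $G$ supported on $D$, let $\K_\theta(\mathcal E)$ be the complex $(\Omega^\bullet_X(\log D)\otimes\mathcal E,d_\theta)$. We compute hypercohomology with the total \v Cech complexes $\check C$ of finite affine covers.

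Let $L=\ext^\bullet W\otimes\fh_\pi$. Write $\fh_\pi=\bigoplus_\alpha\fh^\alpha$ for the decomposition \eqref{liealg}, with $\fh^0=V^*$. We let $d_\theta$ act on $\ext^\bullet W\otimes\fh^\alpha$ as $(\alpha-\theta)\wedge$. Then $(L,d_\theta)$ maps to the global sections of $\K_\theta(\N_\pi)$.

\begin{proposition}[Step 1]\label{step1}
For every $\theta\in V$ the morphism $(L,d_\theta)\to\check C(X,\K_\theta(\N_\pi))$ is good.
\end{proposition}

\begin{proof}
We first observe that $(\ext^\bullet W,0)\to\check C(X,\K_0(\OO_X))$ is good. By Deligne's theorem \cite[3.2.13]{De}, the spectral sequence from $H^s(X,\Omega^p_X(\log D))$ to the hypercohomology degenerates at $E_1$. Also $H^1(\OO_X)=0$. Finally $\ext^2W$ injects into $H^0(\Omega^2_X(\log D))$, as one sees by taking double residues along the $D_{ij}$.

Next we use a standard argument on logarithmic connections; cf.\ \cite[\S2]{EV}. Let $G=\sum G_iD_i$, and take local coordinates adapted to $D$ with $D_i=\{x=0\}$. On the quotient $\K_\theta(\OO(G))/\K_\theta(\OO(G-D_i))$, Cartan's formula gives
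\[
d_\theta\, i_{x\partial_x}+i_{x\partial_x}d_\theta=-(G_i+\theta_i).
\]
So the quotient is acyclic when $G_i+\theta_i\ne0$. This has two consequences.
\begin{enumerate}[i)]
\item If $G_i+\theta_i\notin\ZZ_{\ge0}$ for some $i$, we may replace $G$ by $G-lD_i$ for any $l\ge0$. Since $D_i$ is ample, Serre duality and Serre vanishing give $\mathbb H^p(\K_\theta(\OO(G)))=0$ for $p<n$, and so for $p\le2$.
\item If $G_i+\theta_i\in\ZZ_{\ge0}$ for all $i$, we may lower $G$ to $-\sum\theta_iD_i$. Hence multiplication by $F^\theta$ is a quasi-isomorphism $\K_0(\OO_X)\to\K_\theta(\OO(G))$.
\end{enumerate}

The Koszul complex of a non-zero vector is exact. So the cohomology of $(L,d_\theta)$ is $\ext^\bullet W\otimes\fh^\theta$, where $\fh^\theta=0$ if $\theta$ is neither zero nor a root at a block of $\pi$.

Let $\theta=0$. By ii) and \eqref{res2}, the map $V^*\otimes\K_0(\OO_X)\to\K_0(\N_\pi)$ is a quasi-isomorphism, and the first observation applies.

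Let $\theta\ne0$. Then i) applies to $G=0$. By \eqref{res1}, the map $\bigoplus_b\K_\theta(\OO(D_b))\to\K_\theta(\N_\pi)$ is therefore good on \v Cech complexes. The divisor $G=D_b$ is in case ii) if $\theta\in R_b$, and in case i) otherwise. The first observation again gives the result.
\end{proof}

We now pass from the twisted complexes to the leafwise one. The argument is a cohomological form of the Godbillon--Vey algorithm, as used by Malgrange \cite{Ma}.

\begin{proposition}[Step 2]\label{step2}
The morphism
\[
\big(\ext^\bullet(W/V)\otimes\fh_\pi,\,0\big)\longrightarrow\check C(X^\circ,\Omega^\bullet_\T\otimes\N_\pi)
\]
is good.
\end{proposition}

\begin{proof}
Write $\K=\Omega^\bullet_X(\log D)\otimes\N_\pi$. For a module $M$ over $\CC[t]=\CC[t_1,\dots,t_q]$ consider the morphism
\begin{equation}\label{family}
L\otimes_\CC M\longrightarrow\check C(X,\K)\otimes_\CC M,
\end{equation}
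where $d$ is replaced on both sides by $d-\sum t_\nu\,\theta^\nu\wedge$. We claim that it is good.

For $M=\CC[t]$ its cone is a bounded complex of free modules. Its cohomology is finitely generated, because the spaces $H^s(X,\K^p)$ are finite dimensional. Such a complex can be replaced by a bounded complex of finitely generated projective modules, with the same cohomology after tensoring by any module \cite[\S5, Lemmas 1 and 2]{Mu}. By Step 1, its fibre at each maximal ideal is exact in degrees $\le1$. So each localization is homotopy equivalent to a complex in degrees $\ge2$. The claim follows.

Take $M=\CC[[s]]=\CC[[s_1,\dots,s_q]]$, with $t_\nu$ acting as $\partial/\partial s_\nu$. The differential becomes $d-\kappa$, where $\kappa=\sum\theta^\nu\wedge\partial/\partial s_\nu$. Consider
\[
\check C(X,\K)\otimes\CC[[s]]\to\check C(X,\K)[[s]]\to\check C(X^\circ,\K)[[s]]\xrightarrow{\ \mathrm{ev}\ }\check C(X^\circ,\Omega^\bullet_\T\otimes\N_\pi),
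\]
where $\mathrm{ev}$ sets $s=0$ and restricts forms to $\T$. The first arrow is a quasi-isomorphism, again by finite dimensionality. The second is good: each $\K^p$ has depth at least three along $Z$, so its local cohomology there vanishes in degrees $\le2$.

The third arrow is a quasi-isomorphism. To see this, split $\Omega^1_X(\log D)=(V\otimes\OO)\oplus\Omega^1_\T$ on an affine open subset of $X^\circ$. Then $\kappa$ is the formal de Rham differential in the variables $s$, with $\theta^\nu$ in the role of $ds_\nu$. The radial homotopy $H$ satisfies $\kappa H+H\kappa=1$ on $\ker(\mathrm{ev})$ and raises the degree in $s$ by one. Hence the null-homotopic endomorphism
\[
(\kappa-d)H+H(\kappa-d)=1-(dH+Hd)
\]
of $\ker(\mathrm{ev})$ is invertible, and $\ker(\mathrm{ev})$ is acyclic.

Composing with \eqref{family}, we obtain a good morphism from $L\otimes\CC[[s]]$ to $\check C(X^\circ,\Omega^\bullet_\T\otimes\N_\pi)$. It factors through $\mathrm{ev}:L\otimes\CC[[s]]\to\ext^\bullet(W/V)\otimes\fh_\pi$, so it suffices to show that this map is a quasi-isomorphism. On the summand of weight $\alpha$, multiplication by $\exp(\sum e_\nu(\alpha)s_\nu)$ conjugates the differential $\alpha\wedge-\kappa$ to $-\kappa$. The formal Poincar\'e lemma concludes the proof.
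\end{proof}

The morphism of Step 2 factors through $E_\pi^\bullet$. For $p\le1$ the group $H^p(E_\pi^\bullet)$ injects into the hypercohomology. Proposition \ref{cohomology} follows. \qed

\medskip
By Proposition \ref{cohomology} and \eqref{derivative}, $d\rho_\pi$ is injective. So $\rho_\pi$ is surjective on complete local rings. This proves Theorem \ref{main} a), and gives
\begin{equation}\label{tangentbranch}
T\M_\pi=\big((W_\pi/V)\otimes\fh_\pi\big)\oplus d_\T H^0(\N_\pi).
\end{equation}

\subsection{Lifting deformations and the tangent space. Steps 3 to 5.}

\begin{proposition}[Step 3]\label{step3}
Let $\beta$ be a Pl\"ucker direction.
\begin{enumerate}[a)]
\item On a standard polydisc, $xy\,\psi^1(v)$ is holomorphic and vanishes on $D_{ij}$.
\item Suppose $d_\T\phi_\beta\in E^2_\pi$. For each pair $i,j$ in different blocks with $r_i=r_j$, suppose that all $\phi_\beta(\partial_{w_l})$ are sections of $\N_\pi$ on some standard polydisc. Then $\phi_\beta\in E^1_\pi$.
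\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma\subset X^\circ$ be the Zariski closed set where $\phi_\beta$ is not a section of $\Omega^1_\T\otimes\N_\pi$. By \eqref{contraction} we have $\Sigma\subset D$. At a smooth point of $D$, where $\theta^1=dx/x$, the form $x\beta$ is holomorphic. By \eqref{contraction}, so are $x\psi^1(Y)$ and $\psi^\nu(Y)$ for $\nu\ge2$ and $Y\in\T$. Hence $\Sigma\subset\bigcup D_{ij}$.

On a standard polydisc, Hartogs' theorem now shows that $xy\,\psi^1(Y)$ and $\psi^\nu(Y)$, $\nu\ge2$, are holomorphic. The function $xy\,\psi^1(v)$ is the coefficient of $dz_2\wedge\dots\wedge dz_q$ in $i_v(xy\beta)$, and $v$ vanishes on $D_{ij}$. This proves a).

For b) it is enough to show that $\Sigma$ contains no $D_{ij}$, since sections of $\N_\pi$ extend in codimension three. If $r_i,r_j$ are independent, or if $i,j$ lie in the same block, then $\N_\pi$ is locally free at a general point of $D_{ij}$ and Hartogs' theorem applies.

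In the remaining case $r_j=\mu r_i$, and on a standard polydisc
\[
\N_\pi=(x^{-1}\OO+y^{-1}\OO)\,e_1\oplus\OO e_2\oplus\dots\oplus\OO e_q .
\]
By a), we only need that $p_l=xy\,\psi^1(\partial_{w_l})$ vanishes on $D_{ij}$. For $\mu=1$ this is assumed. For $\mu\ne1$, evaluate $d_\T\phi_\beta$ on $(v,\partial_{w_l})$ and multiply its first component by $xy$. We get
\[
v(p_l)+(1-\mu)p_l-\partial_{w_l}\big(xy\,\psi^1(v)\big)\in(x,y).
\]
The first and third terms lie in $(x,y)$, and hence so does $p_l$.
\end{proof}

Let $\tilde\omega$ be an $A$-point of $\M$ whose reduction modulo $\eps$ lies in $\M_\pi$. After lifting the parameters and rescaling $\tilde\omega$, we can write
\begin{equation}\label{small}
\tilde\omega=\omega(u,g)+\eps\beta,\qquad[u,u]=\eps c .
\end{equation}
By Lemma \ref{perturbation}, $\beta$ is a Pl\"ucker direction and $d_\T\phi_\beta=c\in E^2_\pi$.

\begin{proposition}[Step 4]\label{step4}
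In this situation suppose $\phi_\beta\in E^1_\pi$. Then $c=0$ and
\[
\phi_\beta=u'+d_\T\bar g'\qquad\text{with}\quad u'\in(W/V)\otimes\fh_\pi,\quad g'\in\Gamma_\pi .
\]
If moreover $u'\in(W_\pi/V)\otimes\fh_\pi$, then $\tilde\omega$ is an $A$-point of $\M_\pi$.
\end{proposition}

\begin{proof}
Proposition \ref{cohomology} for $p=2$ gives $c=0$. Thus $\phi_\beta$ is closed, and the case $p=1$ gives the decomposition. Under the last hypothesis, \eqref{derivative} shows that $\tilde\omega$ and $\omega(u+\eps u',g+\eps g')$ differ by a constant multiple of $\eps\omega$. Also $[u+\eps u',u+\eps u']=[u,u]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b)]
Take $\pi=\iota$. The second hypothesis of Step 3 b) is empty, and $W_\iota=W$. By Steps 3 and 4 and induction on the length of $A$, every $A$-point of $\M$ lies in $\M_\iota$. Hence the ideal of $\M_\iota$ is zero.
\end{proof}

For $b\in\sigma$, let $\pi(b)$ be the partition formed by $b$ and singletons.

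\begin{proposition}[Step 5]\label{step5}
For arbitrary residues,
\[
T\M=d_\T H^0(\N_\sigma)\oplus\big((W/V)\otimes V^*\big)\oplus\bigoplus_{b\in\sigma}\bigoplus_{\alpha\in R_b}(W_{\pi(b)}/V)\otimes F^\alpha r_b .
\]
In particular Theorem \ref{main} c) holds.
\end{proposition}

\begin{proof}
By \eqref{tangentbranch} the summands are tangent to $\M_\sigma$, $\M_\iota$ and $\M_{\pi(b)}$ respectively. The sum is direct by Proposition \ref{cohomology}.

Conversely, let $\beta\in T\M$. Then $\phi_\beta$ is closed, and $\phi_\beta\in E^1_\sigma$ by Step 3. Therefore
\[
\phi_\beta=d_\T\bar g+u_0+\sum_{b\in\sigma}\sum_{\alpha\in R_b}\gamma^\alpha F^\alpha r_b,
\]
with $u_0\in(W/V)\otimes V^*$ and $\gamma^\alpha\in W$. Take $i\ne j$ in $b\in\sigma$ and apply Step 3 a). Only the roots at $b$ contribute, and we get
\[
\sum_{\alpha\in R_b}(\gamma^\alpha_i-\gamma^\alpha_j)\,xyF^\alpha=0\qquad\text{on }D_{ij}\cap\Delta .
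\]
Each $xyF^\alpha$ is a non-zero constant times $\exp(\sum_{\nu\ge2}e_\nu(\alpha)z_\nu)$, and these exponents are distinct. So $\gamma_i^\alpha=\gamma_j^\alpha$, which means that $\gamma^\alpha\in W_{\pi(b)}$.
\end{proof}

\subsection{Repeated residues and end of the proof. Steps 6 and 7.}
Let $r_i=r_j$ with $i\neq j$, and let $\Delta$ be a standard polydisc. Put $h=xy$. Then
\[
v=x\partial_x-y\partial_y,\qquad xy\,\omega=dh\wedge dz_2\wedge\dots\wedge dz_q .
\]
We write $\langle\,\cdot\,\rangle$ for the average under the circle action $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$, $|\lambda|=1$. By Laurent expansion, a holomorphic function on $\Delta$ or on $\Delta\cap\{x\ne0\}$ that is killed by $v$ is a holomorphic function of $(h,z,w)$.

The linear form $\gamma\mapsto\gamma_i-\gamma_j$ on $W$ vanishes on $V$. It induces a map $\delta_{ij}:(W/V)\otimes\fh_\pi\to\fh_\pi$. Since $\langle\gamma(v)\rangle=\gamma_i-\gamma_j$ and $v$ kills $F^\alpha$ for every root $\alpha$,
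\begin{equation}\label{average}
\big\langle(u+d_\T\bar g)(v)\big\rangle=\delta_{ij}(u).
\end{equation}

Let $\tilde\omega$ be a decomposable deformation of $\omega$. The restriction of $xy\,\tilde\omega$ to the slices $w=\text{const}$ equals $i_{\tilde v}(dx\wedge dy\wedge dz_2\wedge\dots\wedge dz_q)$ for a unique holomorphic field $\tilde v$ tangent to the slices. We call it the \emph{slice field}. It reduces to $v$ modulo $\fm$. Outside $D_{ij}$ it generates the fields that are tangent to the slices and lie in the kernel of $\tilde\omega$.

The next step is a Poincar\'e--Dulac normal form. Related results on deformations of a first integral in codimension one can be found in \cite{CS}.

\begin{proposition}[Step 6]\label{step6}
Let $\tilde\omega$ be an $A$-point of $\M$, where $A$ is an Artin algebra or $\CC[[t]]$.

\noindent a) There is a change of coordinates over $A$, equal to the identity modulo $\fm$ and fixing $w$, with the following property. In the coordinates $(x,h,z,w)$ of $\{x\ne0\}$, the kernel of $\tilde\omega$ is spanned by commuting fields $x\partial_x+\xi$ and $Y_l=\partial_{w_l}+\zeta_l$, where
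\[
\xi=P_1\,h\partial_h+\sum_{\nu\ge2}P_\nu\partial_{z_\nu},\qquad\zeta_l=Q_l\,\partial_h+\sum_{\nu\ge2}Q_{l\nu}\partial_{z_\nu},
\]
and all coefficients are $\fm$-valued holomorphic functions of $(h,z,w)$. On $h=0$ we have
\begin{equation}\label{local}
P_\nu Q_l=0\quad(\nu\ge2),\qquad P_1Q_l=\sum_{\nu\ge2}P_\nu\,\partial_{z_\nu}Q_l .
\end{equation}

\noindent b) If $A=\CC[[t]]$, at least one of the following holds.
\begin{enumerate}[(I)]
\item The kernel of $\tilde\omega$ contains fields $Y_l$, holomorphic on $\Delta$, with $Y_l\equiv\partial_{w_l}$ modulo $\fm$ and $Y_l-\partial_{w_l}$ tangent to the slices.
\item The map $I_0=(h,z_2,\dots,z_q)$ lifts to a holomorphic map $I$ over $A$ with $\tilde v(I)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) A holomorphic field tangent to the slices and of average zero has the form $[v,\chi]$, with $\chi$ of the same kind: divide each Fourier component by its weight. Conjugating by the maps $\exp\chi$, order by order in $\fm$, we can make $\tilde v$ commute with $v$. It is then a combination of $x\partial_x$, $y\partial_y$ and the $\partial_{z_\nu}$ whose coefficients are functions of $(h,z,w)$. After division by an invariant unit, it reads $\tilde v=x\partial_x+\xi$ in the coordinates $(x,h,z,w)$.

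On $\{x\ne0\}$ the kernel has a unique basis $\tilde v$, $Y_l=\partial_{w_l}+\zeta_l$ in which the $\zeta_l$ are combinations of $\partial_h$ and the $\partial_{z_\nu}$. The brackets of these fields lie in the kernel and are such combinations, so they vanish. Hence $[v,Y_l]$ commutes with $\tilde v$, and it has average zero. Its term of lowest order in $\fm$ commutes with $v$ and has average zero, so it vanishes. Thus $[v,Y_l]=0$, and the coefficients of $\zeta_l$ are holomorphic functions of $(h,z,w)$.

The form $xy\,\tilde\omega$ is a multiple of the contraction of the volume form of $\Delta$ with $\tilde v\wedge\bigwedge_lY_l$. Restriction to the slices shows that the factor is a unit on $\Delta$. So this multivector is holomorphic on $\Delta$, and so are its components $\tilde v\wedge\zeta_l$. In the coordinates $(x,y,z,w)$ we have $\partial_h=x^{-1}\partial_y$. The coefficient of $\partial_y\wedge\partial_{z_\nu}$ in $\tilde v\wedge\zeta_l$ is therefore
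\[
(P_1-1)\,y\,Q_{l\nu}-P_\nu Q_l/x .
\]
This gives the first relation in \eqref{local}. The second is the equation $[Y_l,\xi](h)=0$ restricted to $h=0$.

b) Both conditions are invariant under the change of coordinates. If $h$ divides every $Q_l$, then the $Y_l$ are holomorphic on $\Delta$ and (I) holds. If $\xi=0$, then (II) holds.

Suppose that neither is the case, and choose $l$ with $Q_l|_{h=0}\ne0$. The ring of formal series in $t$ with coefficients holomorphic in $(z,w)$ is a domain. By \eqref{local}, $\xi$ vanishes on $h=0$. Write $\xi=h^e\xi'$ with $e\ge1$ and $\xi'|_{h=0}\ne0$. The equation $[Y_l,\xi]=0$ gives $eQ_l\xi'+h[Y_l,\xi']=0$. Setting $h=0$ yields a contradiction.
\end{proof}

\begin{proposition}[Step 7]\label{step7}
Every $\CC[[t]]$-point $\tilde\omega$ of $\M$ lies in some $\M_\pi$.
\end{proposition}

\begin{proof}
Choose a standard polydisc for each pair $i\neq j$ with $r_i=r_j$; we may shrink it when needed. Join $i$ and $j$ by an edge if (II) holds there. Let $\pi$ be the partition into the connected components of this graph. It is admissible, and (I) holds for each pair with equal residues in different blocks.

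Suppose that $\tilde\omega$ lies in $\M_\pi$ modulo $t^N$, as is true for $N=1$. Work over $A=\CC[t]/(t^{N+1})$ with $\eps=t^N$, and write $\tilde\omega$ as in \eqref{small}. Put $\omega'=\omega(u,g)$. We check the two hypotheses of Step 4, by comparing $\tilde\omega$ with $\omega'$. In each polydisc, $v'$ denotes the slice field of $\omega'$.

\smallskip
\emph{Pairs with equal residues in different blocks.} Consider the map of free modules
\[
\big(T_\Delta\oplus(\fa\otimes\OO_\Delta)\big)\otimes A\to\OO_\Delta^{\,\pi}\otimes A,\qquad(Y,a)\mapsto d\Phi_g(Y)-(a-u(a))\circ\Phi_g .
\]
Reduce it modulo $\fm$ and divide the component of index $b$ by $f_b$. By \eqref{res1}, the quotient of the target by the image of $\fa\otimes\OO_\Delta$ is then $\N_\pi$. The induced map is $\Theta:T_\Delta\to\N_\pi$, which is onto by the description of $\N_\pi$ in Step 3. So our map is onto, and elements of its kernel modulo $\fm$ lift to its kernel.

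Hence $\partial_{w_l}$ lifts to a holomorphic field $Y'_l$ with $i_{Y'_l}\omega'=0$. Taking linear combinations, we may assume that $Y_l'-\partial_{w_l}$ is tangent to the slices. Let $Y_l$ be given by (I). Modulo $\eps$, the field $Y_l-Y'_l$ is a multiple of $v'$, and the factor is holomorphic by Hartogs' theorem. After adding a multiple of $v'$ to $Y'_l$, we get $Y_l=Y'_l+\eps\chi$ with $\chi$ holomorphic. Then $i_{\partial_{w_l}}\beta+i_\chi\omega=0$. By \eqref{kernel}, $\phi_\beta(\partial_{w_l})=-\Theta(\chi)\in\N_\pi$.

Step 3 now gives $\phi_\beta\in E^1_\pi$. By Step 4, $[u,u]=0$ and $\phi_\beta=u'+d_\T\bar g'$.

\smallskip
\emph{Pairs joined by an edge.} Let $b$ be the block that contains $i$ and $j$. At the image under $\Phi_0$ of the centre of $\Delta$, only the coordinate $y_b$ vanishes. Since $r_b\ne0$, no non-zero field of $\fa$ vanishes there. The fields $a-u(a)$ commute. By the Frobenius theorem with parameters, each local first integral of $\fa$ at that point lifts to a first integral of these fields.

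Up to constants, $h$ and $z_\nu$ are the pull-backs of the holomorphic first integrals $\prod y_{b'}^{\theta^1_{b'}}$ and $\sum\theta^\nu_{b'}\log y_{b'}$ of $\fa$. Pulling back their lifts by $\Phi_g$, we get a lift $I'$ of $I_0$ with $v'(I')=0$.

Any function killed by $v'$ is a function of $(I',w)$. This follows, order by order in $t$, from the same fact for $v$, and it holds modulo $\eps$ as well. Let $I$ be given by (II). Replacing $I'$ by a suitable function of $(I',w)$, we may thus assume that $I=I'+\eps J$.

Write $\tilde v=v'+\eps\chi$. The equation $\tilde v(I)=0$ gives $\chi(I_0)=-v(J)$. The equations $i_{\tilde v}\tilde\omega=i_{v'}\omega'=0$ and \eqref{kernel} then give
\[
\phi_\beta(v)=-\Theta(\chi)=v\Big(\frac{J_1}{h}\,e_1+\sum_{\nu\ge2}J_\nu e_\nu\Big).
\]
This has average zero, so $\delta_{ij}(u')=0$ by \eqref{average}.

\smallskip
Since the edges connect each block, $u'\in(W_\pi/V)\otimes\fh_\pi$. By Step 4, $\tilde\omega$ lies in $\M_\pi$ modulo $t^{N+1}$. This completes the induction.
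\end{proof}

An element of the complete local ring of $\M$ that vanishes on all $\CC[[t]]$-points is nilpotent. So Step 7 proves part d), and the proof of Theorem \ref{main} is complete. \qed

\subsection{The case of projective space.}
Now let $X=\PP^n$. We write $S_e$ for the space of homogeneous polynomials of degree $e$, and $F_b=\prod_{i\in b}F_i$.

\begin{proof}[Proof of Theorem \ref{B} a) and b)]
Part a) follows from Step 5 and \eqref{Npi}, because $\dim W_{\pi(b)}/V=k-|b|+1$.

Suppose that the residues are distinct. The scheme $C_k(\fh_\iota)$ is defined by quadrics, so it is smooth at the origin exactly when these are all zero. This means that $k\le1$ or that $\fh_\iota$ is abelian, and the latter holds exactly when there are no roots.

Suppose that $r_i=r_j$ for some $i\ne j$ and that $\M$ is smooth. Its local ring is a domain, so $\M=\M_\pi$ for some $\pi$ by Theorem \ref{main} d). Since $(W/V)\otimes V^*\subset T\M$, Proposition \ref{cohomology} and \eqref{tangentbranch} force $W_\pi=W$. Hence $\pi=\iota$ and $T\M\subset E^1_\iota$.

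Let $b\in\sigma$ contain $i$ and $j$. Choose $G\in S_{d_b}$ that vanishes at the centre of a standard polydisc and has non-zero derivative there along $\partial_{w_1}$. Then $\partial_{w_1}(xy\,G/F_b)$ does not vanish on $D_{ij}$. So the tangent vector $d_\T(G/F_b)\,r_b$ is not in $E^1_\iota$, a contradiction.
\end{proof}

Part c) needs two lemmas. In both, $b\in\sigma$ and $i\ne j$ belong to $b$.

\begin{lemma}\label{flat}
Assume $R_b=\emptyset$. Let $\tau$ be a global section of $\OO(D_b)|_{D_{ij}}$. If $\partial_{w_l}(xy\,\tau)=0$ for all $l$ on a standard polydisc, then $\tau=0$.
\end{lemma}

\begin{proof}
Let $U$ be the finite dimensional space of such sections. The exterior derivative maps $\OO(D_b)|_{D_{ij}}$ to $\Omega^1_X(\log D)(D_b)|_{D_{ij}}$. For $\tau\in U$ we have $d\tau=-\theta^1\tau+\sum_{\nu\ge2}\theta^\nu\partial_{z_\nu}\tau$ on the polydisc. As $D_{ij}$ is irreducible, $d\tau=\sum\theta^\nu\tau_\nu$ on all of $D_{ij}\setminus Z$. The sections $\tau_\nu$ extend to $D_{ij}$ by Lemma \ref{degeneracy}.

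So the $\partial_{z_\nu}$ act on $U$ as commuting operators. If $U\ne0$, a common eigenvector satisfies $d\tau=\theta\tau$ with $\theta\in V$ and $\theta_i=-1$. Then $\theta$ equals $-1$ on all of $b$. For $l\notin b$, the divisor $D_l$ meets $D_{ij}$, and taking residues shows that $\theta_l$ is an order of vanishing of $\tau$. Hence $\theta\in R_b$, a contradiction.
\end{proof}

For $B\subset b$ choose a complement $T_B\subset S_{d_B}$ of the part of degree $d_B$ of the ideal $(F_l:l\in B)$. Thus $T_\emptyset=\CC$.

\begin{lemma}\label{basis}
Each $G\in S_{d_b}$ can be written uniquely as $\sum_{B\subset b}F_{b\setminus B}\,t_B$ with $t_B\in T_B$. It vanishes on $D_{ij}$ if and only if $t_B=0$ for all $B\supset\{i,j\}$.
\end{lemma}

\begin{proof}
Existence follows by induction from $S_{d_B}=T_B+\sum_{l\in B}F_lS_{d_B-d_l}$. If $|B|>n$, then $T_B=0$. Indeed, any $n+1$ of the $F_l$ form a regular sequence, and their ideal contains all forms of degree greater than $\sum(d_l-1)$. If $|B|\le n$, the ideal $(F_l:l\in B)$ is radical, and $F_{b\setminus B}$ vanishes on no component of its zero set.

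So if $B$ is maximal with $t_B\ne0$, the restriction of the sum to $\bigcap_{l\in B}D_l$ is $F_{b\setminus B}\,t_B\ne0$. This gives uniqueness and the ``only if'' part. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} c)]
All the $\fh_\pi$ equal $V^*$, so the germs $\M_\pi$ are smooth. It suffices to prove that the tangent cone of $\M$ is reduced.

By Step 5, tangent vectors are written uniquely as $u+d_\T\sum_{b\in\sigma}(G_b/F_b)r_b$, with $u\in(W/V)\otimes V^*$ and $G_b\in S_{d_b}/\CC F_b$. We use as coordinates $u$ and the $t_B$, $B\ne\emptyset$, of Lemma \ref{basis}. By \eqref{tangentbranch}, $T\M_\pi$ is defined by two sets of equations: $\delta_{ij}(u)=0$ when $i,j$ lie in one block of $\pi$, and $t_B=0$ when $B$ lies in no block. Let $\mathcal J$ be the ideal generated by the coordinates of
\[
\delta_{ij}(u)\otimes t_B,\qquad i,j\in B.
\]

We first show that $\mathcal J$ is contained in the ideal of the tangent cone. Apply Step 6 a) to the universal deformation over $A=\OO_\M/\fm^3$. Modulo $\fm^2$, the change of coordinates modifies $\phi_\beta$ by $d_\T\Theta(\chi)$ with $\chi$ holomorphic. This affects neither $\langle\phi_\beta(v)\rangle$ nor the restriction of $xy\,\psi^1(\partial_{w_l})$ to $D_{ij}$. By \eqref{kernel} and \eqref{average}, modulo $\fm^2$ we have
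\[
\sum_\nu P_\nu e_\nu\equiv-\delta_{ij}(u),\qquad Q_l|_{h=0}\equiv-\partial_{w_l}(xy\,G_b/F_b)|_{D_{ij}} .
\]
In particular the $P_\nu$ are constant modulo $\fm^2$. Differentiating the first relation in \eqref{local} then gives $P_\nu\,\partial_{z_\nu}Q_l=0$ on $h=0$ for $\nu\ge2$. So $P_\nu Q_l=0$ there for every $\nu$, including $\nu=1$.

The values of the $Q_l$ at points of $h=0$ define linear forms on $T\M$. By Lemmas \ref{flat} and \ref{basis}, they span the coordinates of the $t_B$ with $B\supset\{i,j\}$. Hence the generators of $\mathcal J$ vanish in $\fm^2/\fm^3$, as claimed.

The tangent cone contains each $T\M_\pi$, because $\M_\pi$ is smooth. It remains to show that a polynomial $f$ that vanishes on all the $T\M_\pi$ belongs to $\mathcal J$. We may assume that $f$ is homogeneous of some degree $n_B$ in each $t_B$. Let $\pi$ be the finest partition in which every $B$ with $n_B>0$ lies in a block. It is admissible, and these $t_B$ are unconstrained on $T\M_\pi$. So the coefficients of $f$, which are polynomials in $u$, lie in the ideal generated by the coordinates of the $\delta_{ij}(u)$ with $i,j\in B$ and $n_B>0$. Thus $f\in\mathcal J$, and the tangent cone is the reduced union of the $T\M_\pi$.
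\end{proof}

\begin{remark}\label{generic}
Suppose that the residues are distinct and that there are no roots. Then the fields $u(a)$ are diagonal, so every $\omega(u,g)$ is logarithmic of type $\dd$. By Theorem \ref{main} b), $\F_q(d,\PP^n)$ is smooth at $\omega$ and coincides with $\LL_q(\dd,n)$ near it. For $m\ge q+2$ and any $\dd$, this applies to a general $V$, since only finitely many vectors can be roots.

For $q=2$, put $\lambda_{ij}=\det(r_i,r_j)$. The set $\mathcal U_2(\dd)$ of \cite{GA} consists of the normal crossing parameters with $\lambda_{ij}\ne0$ and $\lambda_{ij}-\lambda_{il}\pm\lambda_{jl}\ne0$ for distinct $i,j,l$. On this set the residues are distinct, and a non-zero element of $V$ has at most one zero entry. A root at $i$ would give $d_i\ge\sum_{l\ne i,j}d_l$ for some $j\neq i$, which is impossible if $\dd$ is 2-balanced. This recovers \cite[Theorem 3.1]{GA}.
\end{remark}

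\subsection{Examples.}

\begin{example}\label{ex1}
Let $q=2$, $n\ge4$ and $\dd=(22,1,1,1,1)$. Let $V$ be spanned by
\[
\theta^1=(-1,0,1,8,13),\qquad\theta^2=(0,1,4,-2,-3).
\]
In lexicographic order, the $\lambda_{ij}$ are $-1,-4,2,3,-1,-8,-13,-34,-55,2$. So the parameters lie in $\mathcal U_2(\dd)$. The roots are $\theta^1+j\theta^2$ for $0\le j\le4$, all at the first index. Therefore
\[
C_2(\fh_\iota)=\{(x,y,u_0,\dots,u_4)\in(\CC^2)^7:\ (x+jy)\wedge u_j=0\text{ for all }j\}.
\]
This contains the linear space $x=y=0$, of dimension $10$. On the other hand, counting parameters and using \eqref{Npi} gives $\dim\LL_2(\dd,n)\le N_\iota+9$. Hence $\omega$ lies on a second component, of larger dimension than $\LL_2(\dd,n)$.
\end{example}

\begin{example}\label{ex2}
Let $q\ge2$, $k\ge1$, $m=q+k+1$ and $\dd=(1,\dots,1)$. Let $V$ be spanned by the forms $d\log(F_i/F_1)$, $2\le i\le q$, and a general element of $W$. The residues are distinct, and the roots are the forms $d\log(F_j/F_i)$ with $i\ne j$ in $\{1,\dots,q\}$. So $\fz=\mathfrak{gl}_q\oplus\CC^{k+1}$ and $\fh_\iota\simeq\mathfrak{gl}_q$. Up to a smooth factor, $\M$ is the germ at the origin of the scheme of $k$ commuting $q\times q$ matrices.

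Jelisiejew and \v Sivic \cite{JS} proved that $C_4(\mathfrak{gl}_8)$ has generically non-reduced components. Hence, for $n\ge10$, the scheme $\F_8(13,\PP^n)$ has a generically non-reduced component through a logarithmic form with poles on $13$ hyperplanes in general position.
\end{example}

\begin{example}\label{ex3}
Let $q=2$, $n\ge4$ and $\dd=(1,1,2,1)$. Take affine coordinates $x,y,w,\dots$ and a general quadratic polynomial $Q$. Let $D$ consist of $x=0$, $y=0$, $Q=0$ and the hyperplane at infinity, and let $\omega=d\log(xy)\wedge d\log Q$. Here $r_1=r_2$, and the only admissible partitions are $\iota$ and $\sigma$.

Over $A=\CC[s,t]/(s^2,t^2)$ put $H=xy+tw$, and define $\tilde\omega$ by
\[
xyQ\,\tilde\omega=dH\wedge\Big(dQ+sH\frac{dx}x\Big)=dH\wedge dQ+\frac s2\,d(xy^2+2tyw)\wedge dx .
\]
This form is decomposable and closed, and its coefficients are polynomials of degree at most two. So $\tilde\omega$ is an $A$-point of $\M$.

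Its derivative in $s$ is $(xy/Q)\,r_3\,dx/x$. By \eqref{tangentbranch} and Proposition \ref{cohomology}, this is tangent to $\M_\iota$ and not to $\M_\sigma$. Its derivative in $t$ is $d_\T(w/xy)\,r_1$, which is tangent to $\M_\sigma$ and does not lie in $E^1_\iota$.

Hence there is an element $f$ of the ideal of $\M_\sigma$ whose image in $A$ has linear part $s$. Likewise there is an element $f'$ of the ideal of $\M_\iota$ whose image has linear part $t$. The product $ff'$ maps to $st\ne0$, and it is nilpotent by Theorem \ref{main} d). Thus $\F_2(5,\PP^n)$ is not reduced at $\omega$, and $\M$ is not the scheme-theoretic union of the $\M_\pi$.
\end{example}

\end{document}
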